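\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\ang}[1]{\langle #1\rangle}

\title[Groups whose Galois representations lift]{Finite groups whose Galois representations lift modulo $p^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p\geq 5$ be a prime and let $H$ be a finite group. We show that if every mod $p$ Galois representation which factors through $H$ lifts modulo $p^2$, then the Sylow $p$-subgroups of $H$ are abelian of rank at most $3$. Over fields with enough roots of unity, the converse holds in rank at most $2$. We also show that the essential dimension of a finite $p$-group is the least rank of the kernel of a negligible extension which splits over no central subgroup of order $p$. Finally, we construct a non-negligible class of degree $3$ for the Heisenberg group of order $p^3$.
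\end{abstract}

\maketitle

\section{Introduction}

\subsection{Negligible extensions}
One way to tell absolute Galois groups from other profinite groups is to list the embedding problems that they always solve. Let $F$ be a field, let $H$ be a finite group, let $A$ be a finite $H$-module, and let
\begin{equation}\label{extension}
0\longrightarrow A\longrightarrow G\longrightarrow H\longrightarrow 1
\end{equation}
be a group extension. In Serre's terminology \cite[\S 26]{GMS}, a class in $H^d(H,A)$ is \emph{negligible over $F$} if it pulls back to zero along every continuous homomorphism $\Gamma_K\to H$, where $\Gamma_K$ is the absolute Galois group of a field $K\supset F$. Thus the class of (\ref{extension}) is negligible exactly when all these homomorphisms lift to $G$.

Merkurjev and Scavia \cite{MS} found generators for the group of negligible classes of degree $2$, when $F$ has enough roots of unity; see Theorem~\ref{thm-MS} below. Totaro \cite{Totaro} extended their result to Chow groups with twisted coefficients. Here we use these generators to study which groups $H$ allow Galois representations to be lifted, and how large the kernel of a negligible extension has to be.

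\subsection{Lifting representations with a given image}
Khare and Serre asked whether every continuous homomorphism $\Gamma_K\to\on{GL}_n(\F_p)$ lifts to $\on{GL}_n(\Z/p^2\Z)$. The answer is affirmative for $n\leq 2$, by \cite{Khare}. It is negative for $n\geq 3$ and $p$ odd, by \cite{MS}, where the image of the counterexample is the Heisenberg group $U_3(\F_p)$. This also disproved a conjecture of Florence \cite{Florence}. The dimensions in which lifting is always possible were then determined in \cite{MS2}. For particular fields $K$, see \cite{CDF,KL,Scavia}.

We fix the image instead of the dimension or the field. We say that $H$ has the \emph{Galois lifting property at $p$ over $F$} if, for every field $K\supset F$ and every $n\geq 1$, every composite of continuous homomorphisms
\[
\Gamma_K\longrightarrow H\longrightarrow \on{GL}_n(\F_p)
\]
lifts to a continuous homomorphism $\Gamma_K\to \on{GL}_n(\Z/p^2\Z)$.

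\begin{question}\label{question}
Which finite groups have the Galois lifting property?
\end{question}

The lift is not required to factor through $H$. The stronger property in which it is required to do so is the subject of work of Khare and Merkurjev \cite{KhM}.

\subsection{The main theorem}
For $p\geq 5$ we answer Question~\ref{question}, except for groups whose Sylow $p$-subgroups are abelian of rank exactly $3$.

\begin{thm}\label{thm-main}
Let $p\geq 5$ be a prime, let $H$ be a finite group, let $P$ be a Sylow $p$-subgroup of $H$, and let $F$ be a field of characteristic different from $p$.
\begin{enumerate}
\item If $H$ has the Galois lifting property at $p$ over $F$, then $P$ is abelian of rank at most $3$.
\item If $P$ is abelian of rank at most $2$ and $F$ contains a primitive root of unity of order $p\,e(P)$, then $H$ has the Galois lifting property at $p$ over $F$.
\end{enumerate}
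\end{thm}

Here $e(P)$ is the exponent of $P$. Part (2) is easy, and is close to the case of genus one in \cite{CDF}. In (1), the case where $P$ contains $U_3(\F_p)$ follows from \cite{MS}. The main new case is that of the non-abelian metacyclic groups. For these we construct a representation by differential operators on a truncated polynomial ring.

When $p$ is large compared with the dimension, there is a criterion for each individual representation.

\begin{thm}\label{thm-large}
Let $p>2n$ be a prime, let $H\subset\on{GL}_n(\F_p)$ be a subgroup, let $P$ be a Sylow $p$-subgroup of $H$, and let $F$ be a field containing a primitive root of unity of order $p^2$. The following are equivalent.
\begin{enumerate}
\item For every field $K\supset F$, every continuous homomorphism $\Gamma_K\to H$ lifts to $\on{GL}_n(\Z/p^2\Z)$.
\item The group $P$ is elementary abelian, and a basis of $P$ lifts to a commuting family in $\on{GL}_n(\Z/p^2\Z)$.
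\end{enumerate}
\end{thm}

\subsection{Essential dimension}
One might hope to rescue the lifting problem by replacing $\on{GL}_n(\Z/p^2\Z)$ with another extension of moderate size. The next theorem gives the exact size which is needed. The answer is the essential dimension $\on{ed}_F(P)$, that is, the least number of parameters required to define a generic Galois extension with group $P$.

\begin{thm}\label{thm-ed}
Let $p$ be any prime, let $P$ be a finite $p$-group, and let $F$ be a field containing a primitive root of unity of order $p\,e(P)$. Consider the extensions
\[
0\longrightarrow A\longrightarrow G\longrightarrow P\longrightarrow 1,
\]
with $A$ a finite abelian $p$-group, which are negligible over $F$ and which split over no central subgroup of $P$ of order $p$. The least possible rank of $A$ is $\on{ed}_F(P)$, and it is attained with $pA=0$.
\end{thm}

The link with essential dimension goes through the theorem of Karpenko and Merkurjev \cite{KM}: if $F$ contains a primitive $p$-th root of unity, then $\on{ed}_F(P)$ is the least dimension of a faithful representation of $P$ over $F$.

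\begin{cor}\label{cor-un}
Let $n\geq 2$, let $U_n(\F_p)\subset H\subset \on{GL}_n(\F_p)$ be a subgroup, and suppose that (\ref{extension}) is negligible over a field of characteristic different from $p$. If $A$ is a $p$-group of rank less than $p^{n-2}$, then the transvection $I+E_{1n}$ lifts to an element of order $p$ of $G$.
\end{cor}

By comparison, the kernel in the question of Khare and Serre has rank $n^2$.

\subsection{Degree three}
The same method gives information beyond degree $2$.

\begin{thm}\label{thm-three}
Let $p\geq 5$ be a prime and let $U=U_3(\F_p)$. There exist an $\F_p[U]$-module $A$ of dimension $6$ and a class in $H^3(U,A)$ which is not negligible over any field of characteristic different from $p$.
\end{thm}

In the language of Bogomolov and B\"ohning \cite{BB}, the stable cohomological dimension of $U$ is therefore at least $3$. This is at variance with the value $2$ stated in that paper.

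\subsection{What is left open}
Our results build on \cite{MS} and do not supersede it. They fall short of a description of the negligible classes in all degrees, and of a complete answer to Question~\ref{question}. We do not treat that question for $p=2,3$. For abelian groups of rank $3$ we only reduce it to a problem on three commuting matrices; see Remark~\ref{rank-three}.

\subsection{Contents}
In Section~\ref{section-2} we compute the restriction of a negligible class to a central subgroup of order $p$. The idea of testing negligibility in this way appears, for $U_3(\F_p)$, in \cite[Remark 5.8(1)]{MS}. In Section~\ref{section-3} we deduce Theorem~\ref{thm-ed}. In Section~\ref{section-4} we construct non-liftable representations of all minimal non-abelian $p$-groups. In Section~\ref{section-5} we treat abelian groups and prove Theorems~\ref{thm-main} and~\ref{thm-large}. Theorem~\ref{thm-three} is proved in Section~\ref{section-6}.

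\subsection*{Notation}
The rank of a finite abelian group is its least number of generators. We write $U_n(\F_p)$ for the group of upper unitriangular matrices, and $E_{ij}$ for the matrix units. If $A$ is an $H$-module and $H'\subset H$ is a subgroup, $N_{H/H'}\colon A^{H'}\to A^H$ is the norm map, and $N_H=N_{H/\{1\}}$. We denote by $\partial\colon\on{Hom}(H,\Q/\Z)\to H^2(H,\Z)$ the connecting isomorphism. An algebraic closure of $F$ is denoted by $\overline F$.

\section{Negligible classes and central subgroups}\label{section-2}

We rely on the following two results.

\begin{thm}[{\cite[Theorem 1.3]{MS}}]\label{thm-MS}
Let $H$ be a finite group, let $A$ be a finite $H$-module, and suppose that $F$ contains a primitive root of unity of order $e(A)e(H)$. A class in $H^2(H,A)$ is negligible over $F$ if and only if it is a sum of classes
\[
\on{cor}^{H'}_H(a\cup\partial\chi),\qquad H'\subset H,\quad a\in A^{H'},\quad \chi\in\on{Hom}(H',\Q/\Z).
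\]
\end{thm}

\begin{lemma}[{\cite[Lemma 2.3]{MS}}]\label{props}
Negligible classes of degree $2$ remain negligible after enlarging the field, after pulling back along a group homomorphism, and after pushing forward along a module homomorphism. If $A$ is a finite $p$-group, a class in $H^2(H,A)$ is negligible if and only if its restriction to a Sylow $p$-subgroup of $H$ is negligible.
\end{lemma}

Let $V$ be a finite-dimensional $\F_p[H]$-module, and let $\tilde V$ be a free $\Z/p^2\Z$-module with $\tilde V/p\tilde V=V$. We write $o(V)\in H^2(H,\on{End}(V))$ for the pullback to $H$ of the class of
\[
0\longrightarrow \on{End}(V)\longrightarrow\on{GL}(\tilde V)\longrightarrow\on{GL}(V)\longrightarrow 1.
\]
Then $H$ has the Galois lifting property at $p$ over $F$ if and only if $o(V)$ is negligible over $F$ for every $V$.

\begin{lemma}\label{subgroups}
If $H$ has the Galois lifting property at $p$ over $F$, then so does every subgroup of $H$. If a Sylow $p$-subgroup of $H$ has the property, then so does $H$.
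\end{lemma}

\begin{proof}
Let $V$ be a module over a subgroup $H'$, and let $W$ be the induced $H$-module. Then $V$ is a direct summand of $W$ as an $H'$-module. Computing with block diagonal lifts, we see that the projection $\on{End}(W)\to\on{End}(V)$ sends the restriction of $o(W)$ to $o(V)$. Both assertions now follow from Lemma~\ref{props}.
\end{proof}

Let $P$ be a finite $p$-group, let $A$ be a $P$-module of $p$-power order, let $c\in P$ be a central element of order $p$, and let $C=\ang c$. Let $\chi_c\colon C\to\Q/\Z$ be the character sending $c$ to $1/p$. Cup product with $\partial\chi_c$ identifies $A^C/N_C(A)$ with $H^2(C,A)$. For $\alpha\in H^2(P,A)$, we write
\[
\alpha(c)\in A^C/N_C(A)
\]
for the restriction of $\alpha$ to $C$. If $\alpha$ is the class of an extension and $\tilde c$ is a lift of $c$ to this extension, then $\tilde c^{\,p}$ represents $\pm\alpha(c)$. The sign will play no role.

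\begin{lemma}\label{restriction}
Let $H\subset P$ be a subgroup, let $a\in A^H$, let $\chi\colon H\to\Q/\Z$ be a character, and let $\alpha=\on{cor}^H_P(a\cup\partial\chi)$. If $c\notin H$, then $\alpha(c)=0$. If $c\in H$ and $\chi(c)=i/p$, then $\alpha(c)$ is represented by $i\,N_{P/H}(a)$.
\end{lemma}

\begin{proof}
We apply the double coset formula \cite[Proposition 1.5.6]{NSW}. If $c\notin H$, then $C$ meets every conjugate of $H$ trivially, so every term is a corestriction from the trivial group, and vanishes. If $c\in H$, the double cosets are the cosets $gH$. As $c$ is central, the term attached to $gH$ is $ga\cup\partial(\chi|_C)=i\,(ga\cup\partial\chi_c)$.
\end{proof}

\begin{prop}\label{criterion}
Suppose that $c\in[P,P]$. If $\alpha\in H^2(P,A)$ is negligible over a field $F$ of characteristic different from $p$, then $\alpha(c)$ is represented by an element of
\[
\sum_M N_{P/M}(A^M),
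\]
where $M$ ranges over the maximal subgroups of $P$.
\end{prop}

\begin{proof}
We may replace $F$ by $\overline F$. By Theorem~\ref{thm-MS}, we may then assume that $\alpha$ is as in Lemma~\ref{restriction}. If $H=P$, then $\chi(c)=0$, and so $\alpha(c)=0$. Otherwise $H$ lies in a maximal subgroup $M$, and $N_{P/H}=N_{P/M}\circ N_{M/H}$.
\end{proof}

When $pA=0$, the norms in Proposition~\ref{criterion} are given by
\begin{equation}\label{norm}
N_{P/M}=1+g+\dots+g^{p-1}=(g-1)^{p-1},\qquad g\in P\smallsetminus M.
\end{equation}
Likewise $N_C=(c-1)^{p-1}$.

\begin{lemma}\label{jordan}
Let $V$ be a finite-dimensional $\F_p[P]$-module, and let $r$ be a positive integer such that $2r<p$.
\begin{enumerate}
\item If $g\in P$ satisfies $(g-1)^rV=0$, then $(g-1)^{p-1}\on{End}(V)=0$.
\item Let $X$ be the endomorphism $c-1$ of $V$, and suppose that $X^r=0$. Then $N_C(\on{End}(V))=0$ and
\[
o(V)(c)=\pm\sum_{i=1}^{r-1}\frac1p\binom pi X^i.
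\]
In particular, $o(V)(c)\neq 0$ if $X\neq 0$, and $o(V)(c)=\pm X$ if $X^2=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $L$ and $R$ be the operators of left and right multiplication by $g-1$ on $\on{End}(V)$. They commute, $L^r=R^r=0$, and $g-1$ acts on $\on{End}(V)$ as $(L-R)(1+R)^{-1}$. We have $(L-R)^{2r-1}=0$ and $2r-1\leq p-1$.

(2) The first assertion follows from (1). Put $X$ in Jordan form, and let $\tilde X$ be the matrix over $\Z/p^2\Z$ with the same entries $0$ and $1$. Then $\tilde X^r=0$, and the formula follows by expanding $(I+\tilde X)^p$. The sum is the product of $X$ and an invertible endomorphism.
\end{proof}

\section{Proof of Theorem \ref{thm-ed}}\label{section-3}

Let $Z\subset P$ be the group of central elements of order dividing $p$, and let $r$ be its rank. Let $d$ be the least dimension of a faithful representation of $P$ over $F$. By \cite{KM}, we have $d=\on{ed}_F(P)$. After choosing a primitive root of unity of order $e(P)$, we view the characters of the subgroups of $P$ as taking values in $F^\times$.

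Every non-trivial normal subgroup of $P$ meets $Z$ non-trivially. Therefore, if $\chi_j$ are characters of subgroups $H_j\supset Z$, then
\begin{equation}\label{faithful}
\bigoplus_j\on{Ind}_{H_j}^P(\chi_j)\ \text{ is faithful}\iff\text{the $\chi_j|_Z$ span $\on{Hom}(Z,\Q/\Z)$}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-ed}]
We first construct an extension with $A$ of rank $d$. Every irreducible representation of $P$ over $F$ is induced from a character of a subgroup containing the center. We may thus write a faithful representation of dimension $d$ as in (\ref{faithful}). Let
\[
A=\bigoplus_j\F_p[P/H_j],\qquad \alpha=\sum_j\on{cor}^{H_j}_P(a_j\cup\partial\chi_j),
\]
where $a_j$ is the trivial coset in the $j$-th summand. Then $A$ has rank $d$, and $\alpha$ is negligible over $F$ by Theorem~\ref{thm-MS}. Let $1\neq c\in Z$. As $c$ acts trivially on $A$, we have $N_C(A)=0$. The elements $N_{P/H_j}(a_j)$ are linearly independent, and $\chi_j(c)\neq 0$ for some $j$. By Lemma~\ref{restriction}, we get $\alpha(c)\neq 0$.

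Conversely, let $A$ be a $P$-module of $p$-power order, and let $\alpha\in H^2(P,A)$ be a negligible class such that $\alpha(c)\neq 0$ for all $1\neq c\in Z$. By Theorem~\ref{thm-MS}, applied over $\overline F$, we may write
\[
\alpha=\sum_{j=1}^m\on{cor}^{H_j}_P(a_j\cup\partial\chi_j),\qquad a_j\in A^{H_j}.
\]
We may assume that $Z\subset H_j$ for all $j$. Indeed, $H_j$ is a direct factor of $H_jZ$, so $\chi_j$ extends to a character $\chi_j'$ of $H_jZ$, and the projection formula gives
\[
\on{cor}^{H_j}_{H_jZ}(a_j\cup\partial\chi_j)=N_{H_jZ/H_j}(a_j)\cup\partial\chi'_j.
\]

Now every $a_j$ lies in $A^Z$. Consider the $\F_p[P]$-module $B=A^Z/pA^Z$, whose dimension is at most the rank of $A$. Let $s_j\in B$ be the class of $N_{P/H_j}(a_j)$, and define $\lambda_j\colon Z\to\F_p$ by $\chi_j(c)=\lambda_j(c)/p$. Consider the linear map
\[
\theta\colon Z\to B,\qquad \theta(c)=\sum_{j=1}^m\lambda_j(c)s_j.
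\]
For $1\neq c\in Z$ we have $pA^Z\subset N_C(A)$, and by Lemma~\ref{restriction} the natural map $B\to A^C/N_C(A)$ sends $\theta(c)$ to $\alpha(c)$. Hence $\theta$ is injective, that is, $\Lambda^r\theta\neq 0$. On the other hand,
\[
\Lambda^r\theta=\sum_{j_1<\dots<j_r}(\lambda_{j_1}\wedge\dots\wedge\lambda_{j_r})\otimes(s_{j_1}\wedge\dots\wedge s_{j_r}).
\]
After renumbering, we may therefore assume both that $\lambda_1,\dots,\lambda_r$ are linearly independent and that $s_1,\dots,s_r$ are linearly independent.

Consider the homomorphism of $P$-modules
\[
\psi\colon\bigoplus_{j=1}^r\F_p[P/H_j]\longrightarrow B
\]
which sends the trivial coset of $H_j$ to the class of $a_j$. The $P$-invariants of the $j$-th summand are spanned by the sum of all cosets, which $\psi$ sends to $s_j$. Thus $\on{Ker}(\psi)^P=0$. As $P$ is a $p$-group, this forces $\on{Ker}(\psi)=0$. We conclude that
\[
\on{rank}(A)\geq\dim B\geq\sum_{j=1}^r[P:H_j]\geq d,
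\]
where the last inequality follows from (\ref{faithful}) and the independence of $\lambda_1,\dots,\lambda_r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-un}]
By Lemma~\ref{props}, we may assume that the field is algebraically closed and that $H=U_n(\F_p)$. The center of $H$ is generated by $c=I+E_{1n}$. By Theorem~\ref{thm-ed}, it suffices to show that every faithful representation of $H$ has dimension at least $p^{n-2}$. This is clear for $n=2$. For $n\geq 3$, the matrices in $H$ which agree with $I$ outside the first row and the last column form an extraspecial group of order $p^{2(n-2)+1}$ with center $\ang c$. Its irreducible representations on which $c$ acts non-trivially have dimension $p^{n-2}$.
\end{proof}

\section{Minimal non-abelian groups}\label{section-4}

In this section, $p\geq 5$. A group is \emph{minimal non-abelian} if it is non-abelian and all its proper subgroups are abelian. By a theorem of R\'edei \cite{Redei}, a minimal non-abelian finite $p$-group has one of the presentations
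\begin{align}
&\ang{a,b,c\mid a^{p^m}=b^{p^n}=c^p=[a,c]=[b,c]=1,\ [a,b]=c},\label{type-1}\\
&\ang{a,b\mid a^{pq}=b^{p^n}=1,\ bab^{-1}=a^{1+q}},\qquad q=p^m,\label{type-2}
\end{align}
where $m,n\geq 1$. In the second case we set $c=a^q$. In both cases $c$ is a central element of order $p$ which generates the commutator subgroup.

\begin{prop}\label{non-abelian}
Let $P$ be a minimal non-abelian finite $p$-group. There exists a finite-dimensional $\F_p[P]$-module $V$ such that $o(V)$ is not negligible over any field of characteristic different from $p$.
\end{prop}

By Proposition~\ref{criterion} and Lemma~\ref{jordan}(2) with $r=2$, it is enough to find $V$ such that, in $\on{End}(V)$, we have
\begin{equation}\label{goal}
(c-1)^2=0\qquad\text{and}\qquad c-1\notin\sum_M N_{P/M}(\on{End}_M(V)),
\end{equation}
where $M$ ranges over the maximal subgroups of $P$.

\begin{proof}[Proof of Proposition \ref{non-abelian} for the groups (\ref{type-1})]
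We use the representation of \cite{MS}: let $V=\F_p^3$, and let $a$, $b$ and $c$ act as $I+E_{12}$, $I+E_{23}$ and $I+E_{13}$. Every maximal subgroup $M$ contains $c$. Hence every element of $\on{End}_M(V)$ preserves the image and the kernel of $E_{13}$, that is, it is upper triangular. For all $g\in P$, the operator $(g-1)^3$ kills the module of upper triangular matrices. By (\ref{norm}), all the norms in (\ref{goal}) vanish, while $c-1=E_{13}\neq 0$.
\end{proof}

For the groups (\ref{type-2}), the element $a$ has a Jordan block of size greater than $q$ on every module on which $c$ acts non-trivially. The norms can no longer be controlled by nilpotence alone.

\begin{proof}[Proof of Proposition \ref{non-abelian} for the groups (\ref{type-2})]
Let $s=2$ if $q=p$, and let $s=2q/p+1$ if $q>p$. Since $p\geq 5$, in both cases
\begin{equation}\label{numerics}
s\geq 2,\qquad p\nmid s,\qquad ps\geq 2q,\qquad 2s<q.
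\end{equation}
Let $R=\F_p[t]/(t^{2q})$. As $p$ divides $q$, the derivation $D=d/dt$ is well defined on $R$, and it preserves $t^qR$. We write $x'=Dx$, and we identify an element of $R$ with the operator of multiplication by it.

Let $\varphi$ be the ring endomorphism of $R$ such that $\varphi(1+t)=(1+t)^{1+q}$, that is, $\varphi(t)=t+t^q(1+t)$. Because $(t^q)^2=0$, Taylor's formula shows that
\[
\varphi^i=1+i\,t^q(1+t)D\qquad\text{for all $i\geq 0$}.
\]
In particular $\varphi^p=1$. Set $u=1+t^s$, and define two automorphisms of the vector space $V=R$ by
\[
a=1+t,\qquad b=u\circ\varphi.
\]
Then $a^{pq}=1+t^{pq}=1$ and $bab^{-1}=a^{1+q}$. Moreover $\varphi^i(u)=u+i\nu$, where $\nu=t^q(1+t)u'$ has square zero. By (\ref{numerics}), it follows that
\[
b^p=\prod_{i=0}^{p-1}(u+i\nu)=u^p+\frac{p(p-1)}2u^{p-1}\nu=1+t^{ps}=1.
\]
Thus $V$ is a $P$-module, on which $c-1$ acts as $t^q$. In particular $(c-1)^2=0$.

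The maximal subgroups of $P$ are
\[
M_i=\ang{ab^i,a^p,b^p}\quad(0\leq i<p)\qquad\text{and}\qquad M_\infty=\ang{a^p,b}.
\]
As $t^q\notin t^{q+1}R$, the next two claims imply (\ref{goal}).

\begin{claim}
For $0\leq i<p$, we have $N_{P/M_i}(\on{End}_{M_i}(V))=0$.
\end{claim}

\begin{proof}
Let $g=ab^i$. Since $s\geq 2$ and $q-1\geq 2$, the operator $b-1$ maps $t^jR$ into $t^{j+2}R$. Hence $(g-1)t^j\equiv t^{j+1}$ modulo $t^{j+2}R$ for all $j$. It follows that $V$ is a cyclic $\F_p[g]$-module, and so $\on{End}_{M_i}(V)$ is contained in the span of the powers of $g$. As $bgb^{-1}=gc$, for all $k\geq 0$ we have
\[
\sum_{j=0}^{p-1}b^jg^kb^{-j}=g^k\sum_{j=0}^{p-1}c^{jk}=g^k\sum_{j=0}^{p-1}(1+jk\,t^q)=0.\qedhere
\]
\end{proof}

\begin{claim}
We have $N_{P/M_\infty}(\on{End}_{M_\infty}(V))\subset t^{q+1}R$.
\end{claim}

\begin{proof}
Let $f\in\on{End}_{M_\infty}(V)$. As $f$ commutes with $a^p=1+t^p$, it is linear over the subring $R_0\subset R$ generated by $t^p$. The ring $R$ is free over $R_0$ with basis $1,t,\dots,t^{p-1}$. The operator $D$ is $R_0$-linear, and for $j<k<p$ we have $D^k(t^j)=0$ and $D^k(t^k)=k!\neq 0$. Therefore $f$ can be written in a unique way as
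\[
f=\sum_{k=0}^{p-1}f_kD^k,\qquad f_k\in R.
\]

We have $aDa^{-1}=D-(1+t)^{-1}$. Hence, for all $x\in R$,
\[
a(xD^k)a^{-1}-xD^k=-k(1+t)^{-1}xD^{k-1}+(\text{terms of lower order in $D$}).
\]
Applying this $p-1$ times and using (\ref{norm}), we obtain
\[
N_{P/M_\infty}(f)=(p-1)!\,(1+t)^{1-p}f_{p-1}.
\]
We must show that $f_{p-1}\in t^{q+1}R$.

Write $b=u+hD$, where $h=u\,t^q(1+t)$. Note that $h$ and all its derivatives lie in $t^qR$, and that $D^p=0$. By the Leibniz rule, for $1\leq j\leq p-1$ the vanishing of the coefficient of $D^j$ in $fb-bf$ reads
\[
\sum_{k>j}\binom kj u^{(k-j)}f_k+\sum_{k\geq j}\binom k{j-1}h^{(k-j+1)}f_k-hf_j'=0.
\]
For $j=p-2$ and $j=p-3$, this gives
\begin{gather}
(p-1)u'f_{p-1}=hf'_{p-2}-(p-2)h'f_{p-2}-\binom{p-1}2h''f_{p-1},\label{first}\\
(p-2)u'f_{p-2}+\binom{p-1}2u''f_{p-1}\in t^qR.\label{second}
\end{gather}
By (\ref{numerics}), $u'$ is a non-zero scalar multiple of $t^{s-1}$, and $u''\in t^{s-2}R$.

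The right side of (\ref{first}) lies in $t^qR$, so $f_{p-1}\in t^{q-s+1}R$. Then (\ref{second}) shows that $u'f_{p-2}\in t^{q-1}R$, so $f_{p-2}\in t^{q-s}R$. With these two bounds, the right side of (\ref{first}) lies in $t^{2q-s-1}R$. Therefore $f_{p-1}\in t^{2q-2s}R$. Since $2s<q$, this proves the claim.
\end{proof}

This completes the proof of Proposition~\ref{non-abelian}.
\end{proof}

\section{Proofs of Theorems \ref{thm-main} and \ref{thm-large}}\label{section-5}

For abelian groups, the lifting problem is a problem of linear algebra.

\begin{lemma}\label{abelian}
Let $P=\ang{g_1}\times\dots\times\ang{g_r}$ be a finite abelian $p$-group, let $V$ be a finite-dimensional $\F_p[P]$-module, and let $F$ be a field of characteristic different from $p$. If $o(V)$ is negligible over $F$, then the images of $g_1,\dots,g_r$ in $\on{GL}(V)$ lift to a commuting family in $\on{GL}(\tilde V)$. The converse holds if $F$ contains a primitive root of unity of order $p\,e(P)$.
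\end{lemma}

\begin{proof}
Let $K=\overline F(\!(t_1)\!)\cdots(\!(t_r)\!)$. The maximal pro-$p$ quotient of $\Gamma_K$ is $\Z_p^r$, so there is a continuous surjection $\Gamma_K\to P$. If $o(V)$ is negligible, the resulting representation lifts to $\on{GL}(\tilde V)$. The image of the lift is a $p$-group, hence it is abelian, and it contains lifts of all the $g_i$.

Conversely, let $\tilde g_1,\dots,\tilde g_r$ be commuting lifts, and let $e_i$ be the order of $g_i$. The order of $\tilde g_i$ divides $pe_i$, so the $\tilde g_i$ define a homomorphism $\prod_i\Z/pe_i\Z\to\on{GL}(\tilde V)$. By Kummer theory, for every field $K\supset F$, every continuous homomorphism $\Gamma_K\to P$ lifts to $\prod_i\Z/pe_i\Z$.
\end{proof}

\begin{lemma}\label{rank-two}
Two commuting unipotent elements of $\on{GL}(V)$ lift to commuting elements of $\on{GL}(\tilde V)$.
\end{lemma}

\begin{proof}
Call them $g_1$ and $g_2$. Letting $x$ act as $g_1-1$, we may write $V=\bigoplus_i\F_p[x]/(x^{n_i})$. Take $\tilde V=\bigoplus_i(\Z/p^2\Z)[x]/(x^{n_i})$, and lift $g_1$ to $1+x$. Over either coefficient ring, the $x$-linear maps from the $i$-th summand to the $j$-th one have as a basis the maps $1\mapsto x^k$, where $\max(0,n_j-n_i)\leq k<n_j$. Hence $g_2$ lifts to an $x$-linear endomorphism of $\tilde V$, which is automatically invertible.
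\end{proof}

The next example adapts a known obstruction to the existence of divided powers \cite[\S 3]{BO}, which Zdanowicz \cite{Zd} used to obtain non-liftable Artinian algebras.

\begin{lemma}\label{rank-four}
Let $p\geq 5$, and let
\[
V=\F_p[x_1,x_2,x_3,x_4]/J,\qquad J=\bigl(x_1^p,x_2^p,x_3^p,x_4^p,(x_1x_2+x_3x_4)^2\bigr).
\]
The operators $1+x_i$ define an action of $(\Z/p\Z)^4$ on $V$, and they do not lift to a commuting family in $\on{GL}(\tilde V)$.
\end{lemma}

\begin{proof}
The first assertion is clear. Suppose that the $x_i$ lift to commuting endomorphisms $X_i$ of $\tilde V$, and set $S=X_1X_2$ and $T=X_3X_4$. The operators $X_i^p$ and $(S+T)^2$ are divisible by $p$. As $p\geq 4$, it follows that $S^p=T^p=(S+T)^p=0$. Consider the polynomial
\[
\Delta(y,z)=\frac{(y+z)^p-y^p-z^p}{p}\in\Z[y,z].
\]
Then $p\Delta(S,T)=0$. Since $\tilde V$ is free over $\Z/p^2\Z$, the operator $\Delta(S,T)$ is divisible by $p$. Writing $y=x_1x_2$ and $z=x_3x_4$, we get $\Delta(y,z)\in J$.

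Give $x_1,x_2,x_3,x_4$ the degrees $(1,0),(-1,0),(0,1),(0,-1)$. The ideal $J$ is homogeneous, and its part of degree zero is the ideal $(y^p,z^p,(y+z)^2)$ of $\F_p[y,z]$. As $\Delta$ is a form of degree $p$, there exist $\lambda,\mu\in\F_p$ and $w\in\F_p[y,z]$ such that
\[
\Delta(y,z)=\lambda y^p+\mu z^p+(y+z)^2w\quad\text{in $\F_p[y,z]$}.
\]
Differentiate with respect to $z$, and evaluate at $(y,z)=(1,-1)$. The right side gives $0$. The derivative of the left side is $(y+z)^{p-1}-z^{p-1}$, which gives $-1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
(1) By Lemma~\ref{subgroups}, every subgroup of $P$ has the Galois lifting property. By Proposition~\ref{non-abelian}, the group $P$ has no minimal non-abelian subgroup, and hence it is abelian. By Lemmas~\ref{abelian} and~\ref{rank-four}, it does not contain $(\Z/p\Z)^4$.

(2) By Lemmas~\ref{abelian} and~\ref{rank-two}, the group $P$ has the Galois lifting property. We conclude by Lemma~\ref{subgroups}.
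\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-large}]
Let $V=\F_p^n$. By Lemma~\ref{props}, condition (1) holds if and only if $o(V)\in H^2(P,\on{End}(V))$ is negligible over $F$. Every $g\in P$ satisfies $(g-1)^nV=0$, so $e(P)$ divides $p$. In view of Lemma~\ref{abelian}, it remains to show that $o(V)$ is not negligible when $P$ is non-abelian.

In that case, $[P,P]$ contains a central element $c$ of order $p$. We apply Lemma~\ref{jordan} with $r=n$. By (\ref{norm}), we have $N_{P/M}(\on{End}_M(V))=0$ for every maximal subgroup $M$, while $o(V)(c)\neq 0$. The conclusion follows from Proposition~\ref{criterion}.
\end{proof}

\begin{rmk}\label{rank-three}
Suppose that $P$ is a product of three cyclic groups of orders $e_1,e_2,e_3$, and that $F$ contains a primitive root of unity of order $p\,e(P)$. By Lemmas~\ref{subgroups} and~\ref{abelian}, the group $H$ has the Galois lifting property if and only if any three commuting matrices $X_i$ over $\F_p$ with $X_i^{e_i}=0$ lift to commuting matrices over $\Z/p^2\Z$. We have not determined when this holds.
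\end{rmk}

\section{Proof of Theorem \ref{thm-three}}\label{section-6}

Let $U=U_3(\F_p)$, let $c=I+E_{13}$, and let $C=\ang c$. We may assume that $F$ is algebraically closed. The group $U$ acts by conjugation on
\[
W=\ang{E_{12},E_{23},E_{13}}\qquad\text{and}\qquad W'=\ang{E_{12},E_{13}}.
\]
It acts trivially on the line $\ang{E_{13}}$ and on the quotients of $W$ and $W'$ by this line. Moreover, $C$ acts trivially on $W$ and $W'$. Let $A=W'\otimes W$. Then $C$ acts trivially on $A$, and $(g-1)^3A=0$ for all $g\in U$. Since $p\geq 5$, Proposition~\ref{criterion} and (\ref{norm}) show that
\begin{equation}\label{test}
\text{every negligible class in $H^2(U,A)$ restricts to zero on $C$.}
\end{equation}

Let $\chi\in H^1(C,\F_p)$ be the character sending $c$ to $1$, and let $\beta\in H^2(C,\F_p)$ be its Bockstein. Let $\nu\in H^1(U,W')$ be the class of the cocycle $g\mapsto gE_{11}g^{-1}-E_{11}$, and let $\kappa\in H^2(U,W)$ be the class of the extension $U_3(\Z/p^2\Z)\to U$. Their restrictions to $C$ are $-\chi\otimes E_{13}$ and $\pm\beta\otimes E_{13}$, respectively. We will show that
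\[
\alpha=\nu\cup\kappa\in H^3(U,A)
\]
is not negligible over $F$.

Let $\mu\colon C\times U\to U$ be the multiplication map, which is a homomorphism. As $C$ acts trivially on $A$, the K\"unneth formula gives
\[
\mu^*(\alpha)=1\otimes\alpha+\chi\otimes\alpha_2+\beta\otimes\alpha_1+\chi\beta\otimes\alpha_0,\qquad \alpha_i\in H^i(U,A).
\]
The restriction of $\mu^*(\alpha)$ to $C\times C$ is
\[
\pm(\chi\otimes1+1\otimes\chi)(\beta\otimes 1+1\otimes\beta)\otimes(E_{13}\otimes E_{13}).
\]
Comparing the components of bidegree $(1,2)$, we find that $\alpha_2$ restricts on $C$ to $\pm\beta\otimes(E_{13}\otimes E_{13})$, which is non-zero. By (\ref{test}), there exist a field $K\supset F$ and a continuous homomorphism $\rho\colon\Gamma_K\to U$ such that $\rho^*(\alpha_2)\neq 0$.

Let $L=K(\!(t)\!)$, let $\tau\colon\Gamma_L\to C$ be the homomorphism such that $\tau^*(\chi)$ is the Kummer class $(t)$, and let $\rho'=\mu\circ(\tau,\rho)\colon\Gamma_L\to U$. As $L$ contains a primitive root of unity of order $p^2$, we have $\tau^*(\beta)=0$. Therefore
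\[
(\rho')^*(\alpha)=\rho^*(\alpha)+(t)\cup\rho^*(\alpha_2)\quad\text{in $H^3(\Gamma_L,A)$}.
\]
The residue map $H^3(\Gamma_L,A)\to H^2(\Gamma_K,A)$ of \cite[\S 7]{GMS} sends this class to $\rho^*(\alpha_2)\neq 0$. Hence $\alpha$ is not negligible over $F$. \qed

\end{document}
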